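\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\polyloglog}{polyloglog}

\title{$n$-Fold Boolean Convolution at the Cost of a Single Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $n$-fold Boolean convolution problem asks for the sumset $A_1+\ldots+A_n$ of given sets $A_1,\ldots,A_n\subseteq\Z_m$. Bringmann and Nakos solved it in expected time $O(k\polylog(mk))$, where $k$ is the input plus output size. Their algorithm loses logarithmic factors against its subroutine for adding two sets. Every approach that lists the intermediate sums of a binary tree loses at least a factor $\log n$ on some inputs.

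We show that the loss can be reduced to a constant. For input size $s$ and output size $t$, we give a \emph{deterministic reduction} that takes $O(s+t)$ steps and requests $2$-fold sumsets of \emph{total} size $O(t)$. Hence the $n$-fold and the $2$-fold problem have the same complexity. With known $2$-fold algorithms this yields a Las Vegas algorithm with expected time $O(s+t\log t)=O(k\log k)$. The reduction works in every abelian group, with constants independent of the group.

The proof combines Kneser's theorem with the Pl\"unnecke--Ruzsa inequality to show that slowly growing sumsets have a small boundary. We compute such sumsets without listing their interior. We also show how to find the symmetry group of a set in a linear number of steps in any abelian group.
\end{abstract}

\section{Introduction}

This paper compares the cost of adding $n$ sets with the cost of adding two.

\subsection{2-Fold Case}

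\subparagraph*{Boolean Convolution and Sumset Computation.}
The sumset of $A,B\subseteq\Z_m$ is $A+B=\{a+b\mid a\in A,\ b\in B\}$. Its indicator vector is the Boolean convolution, with wraparound, of the indicator vectors of $A$ and $B$. We use the language of sets throughout. Input sets are non-empty, and inputs and outputs are lists of elements.

\subparagraph*{State of the Art.}
The Fast Fourier Transform (FFT) gives $A+B$ in time $O(m\log m)$. In terms of the output size $x=|A+B|$, Cole and Hariharan~\cite{CH02} achieved Las Vegas time $O(x\log^2m)$. Following a Monte Carlo algorithm of Bringmann, Fischer and Nakos~\cite{BFN21}, Jin and Xu~\cite{JX24} reached Las Vegas time $O(x\log x)$. Vaughn~\cite{Vau26} gave a simpler algorithm with the same expected time. On the deterministic side, time $x\cdot m^{o(1)}$ was obtained in~\cite{BN21}, building on~\cite{CL15}, and improved to $O(x\log^5m\polyloglog m)$ in~\cite{BFN22}.

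\subsection{\boldmath$n$-Fold Case}

We now want to compute $A_1+\ldots+A_n$. The parameters are
\[
s:=|A_1|+\ldots+|A_n|,\qquad t:=|A_1+\ldots+A_n|,\qquad k:=s+t.
\]

\subparagraph*{A Special Case: Modular Subset Sum.}
For $A_i=\{0,x_i\}$ the task is to list all subset sums of $x_1,\ldots,x_n$ modulo $m$. After several near-linear algorithms, e.g.~\cite{ABJTW19,Pot21}, Le and Le~\cite{LL26} solved this case in deterministic time $O(n+m)$. These algorithms compare the current set with a single translate of itself, which is specific to summands of size two.

\subparagraph*{The General Case.}
Bringmann and Nakos~\cite{BN21} handled arbitrary summands in expected time $O(k\polylog(mk))$ and in deterministic time $k\cdot2^{O(\sqrt{\log k\log\log m})}$. They add the sets along a binary tree and control the sizes of the intermediate sums by Kneser's theorem. Their analysis loses a factor $O(\log n\log k\log m)$ against the $2$-fold subroutine. To our knowledge, the best bounds so far come from running their algorithm with the subroutines of~\cite{JX24,BFN22}.

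Careful accounting saves part of this loss, but not the factor $\log n$. Let every $A_i$ be $\{0,\ldots,q\}$ and let $m$ be large. Then $k=\Theta(nq)$, while the intermediate sums of any binary tree have total size $\Omega(k\log n)$. So with a subroutine taking time $x\log x$, the approach does not get below $k\log k\log n$. The same two logarithms appear in the standard bound for adding $n$ sets of integers by FFT, see, e.g.,~\cite[Section~2.1]{WC22}.

\subparagraph*{Our Contribution to \boldmath$n$-Fold Boolean Convolution.}
We remove the loss entirely. In particular, the best bounds known for two sets hold for any number of sets.

\begin{theorem}[$n$-Fold Boolean Convolution]\label{thm:main}
Given $A_1,\ldots,A_n\subseteq\Z_m$, the sumset $A_1+\ldots+A_n$ can be computed
\begin{enumerate}
\item[(1)] by a Las Vegas algorithm in expected time $O(s+t\log t)$, and thus $O(k\log k)$, or
\item[(2)] by a deterministic algorithm in time $O(k\log^5m\polyloglog m)$.
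\end{enumerate}
\end{theorem}

Since $t\le m$, the first bound is at most the time for reading the input and running one FFT of length $m$. For large $m$ it also covers sumsets over the integers.

Theorem~\ref{thm:main} follows from a reduction, which is our main result. A \emph{step} is a word operation, a group operation or a dictionary operation. A \emph{call} requests a sumset $U+V$ of two listed sets, and its \emph{size} is $|U+V|$. Section~\ref{sec:model} gives the details.

\begin{theorem}[Reduction to the 2-Fold Case, Section~\ref{sec:alg}]\label{thm:reduction}
Let $A_1,\ldots,A_n$ be finite subsets of an abelian group $G$. A deterministic algorithm computes $A_1+\ldots+A_n$ with $O(s+t)$ steps and with calls of total size $O(t)$. It works in $G$ and in quotients of $G$ by finite subgroups. The hidden constants are absolute.
\end{theorem}

\begin{corollary}[Equivalence]\label{cor:equiv}
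Suppose that a Las Vegas algorithm computes $2$-fold sumsets of size $x$ in $\Z_m$ in expected time $\tau(x)$, where $\tau(x)/x$ is non-decreasing and $\tau(2x)=O(\tau(x))$. Then $n$-fold sumsets in $\Z_m$ can be computed in Las Vegas expected time $O(s+\tau(t))$. The same holds for deterministic algorithms, if they may use $O(m)$ words of uninitialized memory.
\end{corollary}

As $n=2$ is a special case, the two problems have the same complexity in terms of $k$, up to a constant factor. We do not claim that this complexity is $k\log k$. Indeed, recent preprints beat the classical bounds for the Fourier transform and for integer multiplication~\cite{Ope26a,Ope26b}. Because the overhead of our reduction is linear, any faster Las Vegas algorithm for two sets will carry over.

Bringmann and Nakos~\cite[Section~3]{BN21} asked whether their use of symmetry extends to other abelian groups, especially to powers of $\Z_m$. Sums of many sets modulo a lattice have since been treated by Chen, Hu, Mao and Zhang~\cite[Section~9]{CHMZ26}, with subroutines that lose polylogarithmic factors and a factor exponential in the dimension. Theorem~\ref{thm:reduction} shows that passing from two sets to $n$ sets requires neither loss. In fixed dimension we obtain the following.

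\begin{corollary}[Higher Dimensions]\label{cor:dim}
For fixed $d$, the $n$-fold sumset problem in $G=\Z_{m_1}\times\ldots\times\Z_{m_d}$ has a Las Vegas algorithm with expected time $O(s+t\log t+\polylog|G|)$.
\end{corollary}

\begin{remark}
We give no new algorithm for the $2$-fold problem. In particular, we do not settle whether it can be solved deterministically in time $O(x\log x)$, or whether the exponential dependence on $d$ hidden in Corollary~\ref{cor:dim} can be avoided. The constants in our reduction are very large, and we have not tried to optimize them.
\end{remark}

\section{Preliminaries and Technical Toolkit}

All sets of group elements are finite. We write $jU$ for the sum of $j$ copies of $U$, and an empty sum is $\{0\}$. We call $U$ a \emph{summand} of $S$ if $S=U+V$ for some non-empty $V$. In that case $|U|\le|S|$. In running times, $\log x$ stands for $\log_2(x+2)$.

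\subsection{The Model and 2-Fold Sumset Computation}\label{sec:model}

The reduction has a \emph{current group}, which is initially $G$. Once it has listed a finite subgroup of the current group, it may pass to the quotient. Elements are always stored as representatives in $G$. In one step we can perform a word operation, add or negate elements, or insert or look up an element in a dictionary. Dictionaries identify representatives of the same element of the current group. A call returns $U+V$ in the current group, in any order. The \emph{cost} of a computation is its number of steps plus the total size of its calls.

Between procedures all sets are kept as lists, and dictionaries are built when needed. Only $O(1)$ dictionaries are in use at any time. Running times refer to the word RAM with word size $\Omega(\log(k|G|))$. There we answer calls as follows.

\begin{theorem}[2-Fold Sumset Computation]\label{thm:two}
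For $A,B\subseteq\Z_m$ and $x=|A+B|$, the set $A+B$ can be computed in Las Vegas expected time $O(x\log x)$ (\cite{JX24}, see also~\cite[Theorem~1]{Vau26}), and in deterministic time $O(x\log^5m\polyloglog m)$ (\cite{BFN22}).
\end{theorem}

The cited results are stated without wraparound. This changes the output size by a factor of at most $2$.

\subsection{The Symmetry Group}

The \emph{symmetry group} of a non-empty set $Z$ is $\Sym(Z)=\{h\mid Z+h=Z\}$. It is a finite subgroup, and $Z$ is a union of its cosets. We call $Z$ \emph{aperiodic} if $\Sym(Z)=\{0\}$. Since $\Sym(U)\subseteq\Sym(U+V)$, every summand of an aperiodic set is aperiodic.

\begin{theorem}[Computing the Symmetry Group, Section~\ref{sec:sym}]\label{thm:sym}
Given a non-empty set $Z$ in any abelian group, we can list $\Sym(Z)$ with $O(|Z|)$ steps and no calls.
\end{theorem}

For sorted subsets of $\Z_m$ this was shown in~\cite{BN21} by string matching.

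\subsection{Sumset Inequalities}

We use three classical results, see~\cite[Theorem~5.5, Corollary~6.29 and Lemma~2.6]{TV06}.

\begin{theorem}[Kneser; Pl\"unnecke--Ruzsa; Ruzsa]
Let $U,V,C$ be non-empty sets in an abelian group, and let $i,j\ge0$. Then
\begin{align}
|U+V|&\ge|U|+|V|-|\Sym(U+V)|,\label{eq:kneser}\\
|iC-jC|&\le\big(|U+C|/|U|\big)^{i+j}\,|U|,\label{eq:pr}\\
|U+V|&\le|U-C|\cdot|C+V|\,/\,|C|.\label{eq:triangle}
\end{align}
\end{theorem}

\subsection{Nets and Sketches}\label{sec:sketches}

Let $C$ be non-empty and $D=C-C$. Note that $0\in D=-D$. A set $N$ is \emph{$C$-separated} if $z-z'\notin D$ for all distinct $z,z'\in N$. Equivalently, $|N+C|=|N||C|$. A \emph{$C$-net} of $U$ is a maximal $C$-separated subset $N\subseteq U$. As in Ruzsa's covering lemma, it satisfies
\[
U\subseteq N+D\qquad\text{and}\qquad|N|\le|U+C|/|C|.
\]
A net can be found by one greedy scan of $U$, in two ways. \emph{By marking}, we mark all of $z+D$ whenever we select $z$. This takes $O(|U|+|N||D|)$ steps. \emph{By comparing}, we test each element against those already selected, using a dictionary for $D$. This takes $O(|U||N|)$ steps.

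We will store a large set as a union of translates of one small set, plus a fringe.

\begin{definition}[Sketch]\label{def:sketch}
Let $K:=9^{19}$. A \emph{sketch} of $X$ consists of a non-empty \emph{tile} $C$, a set of \emph{centers} $N$ and a \emph{fringe} $F$ such that, with $D=C-C$,
\begin{enumerate}
\item[(i)] $X=F\cup(N+5D)$ and $N+6D\subseteq X$,
\item[(ii)] $N$ is $C$-separated,
\item[(iii)] $|C+C|\le K|C|$, and $F$ is covered by at most $K^2$ translates of $4D$.
\end{enumerate}
We store $C,N,F$ and $D,2D,\ldots,6D$ as lists. The \emph{volume} of the sketch is $|F|+|N||5D|$.
\end{definition}

A \emph{description} of $X$ is either a sketch or a list of $X$. For a list, we define the tile to be $X$ and the volume to be $|X|$. In a sketch we have $|N||C|=|N+C|\le|N+D|\le|X|$, and $|5D|\le K^{10}|C|$ by~\eqref{eq:pr}. So the volume of every description satisfies
\begin{equation}\label{eq:vol}
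|X|\le\vol\le K_0|X|,\qquad\text{where }K_0:=1+K^{10}.
\end{equation}
In particular, we can \emph{expand} any description into a list with $O(|X|)$ steps.

The next theorem adds two described sets at a cost that can be far below their size.

\begin{theorem}[Boundary-sensitive Sumset Computation, Section~\ref{sec:add}]\label{thm:add}
For every constant $\rho\ge1$ there is a deterministic procedure \textsc{TryAdd} with the following properties. It receives descriptions of $X$ and $Y$, an integer $\lambda\ge1$, and a list $C$ with $|C|\ge\lambda/\rho$ and $|C+C|\le\rho\lambda$. At cost $O(\lambda)$ it either fails or returns a sketch of $X+Y$ with tile $C$. It does not fail if both of the following hold.
\begin{enumerate}
\item[(a)] There are sets $X_0,Y_0,C'$ with $X=X_0+C$ and $Y=Y_0+C'$ such that $|C|,|C'|\ge\lambda$ and
\[
|C+C'|\le9\lambda,\qquad|X+C'|-|X_0|\le9\lambda,\qquad|Y+C|-|Y_0|\le9\lambda.
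\]
\item[(b)] The tile $C_0$ of each of the two given descriptions satisfies
\[
|C+C_0|\le\rho\lambda\qquad\text{and}\qquad|X+Y|\le\rho\lambda^{1/3}\min\{|C|,|C_0|\}.
\]
\end{enumerate}
\end{theorem}

\section{Overview and Comparison with Previous Approaches}

We take two ideas from~\cite{BN21}. If a partial sum has a non-trivial symmetry group, we pass to the quotient. If the total sum is aperiodic, then by Kneser's theorem each addition $X+Y$ in the tree has non-negative \emph{growth} $|X+Y|-|X|-|Y|+1$. The growths of all additions sum to less than $t$. Our plan is to pay for the additions with their growth instead of their size.

To see why this might work, consider the integers. If $A+A$ has barely more than $2|A|$ elements, then by Freiman's $3k-4$ theorem (see~\cite[Chapter~5]{TV06}) the set $A$ is an arithmetic progression with few holes. So $A+A$ is a progression with a short irregular part at each end. To add two sets of this shape, only the ends need a convolution.

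We do not use any such inverse theorem. Instead we take a small summand $C$ of $X$, found further down the tree, and regard two points as close if they differ by an element of $C-C$. We show that if $|C|$ exceeds the total growth on two particular paths of the tree, then the boundaries of $X$ and $Y$ each consist of $O(1)$ clusters of size $O(|C|)$. One call adds the two boundaries. The interiors are handled by brute force on nets, which is cheap when $|C|$ is at least about $|X|^{3/4}$. The paths are chosen so that each growth is charged $O(1)$ times.

Two difficulties remain. First, different nodes need different tiles, so we must change the tile of a sketch without expanding it. The slack between $5D$ and $6D$ in Definition~\ref{def:sketch} allows this. Second, a sketch reveals neither the exact size of a set nor its symmetry group. We therefore give each subtree a budget. We prove that a subtree can exceed its budget only if its sum is periodic or has grown by a constant factor. In both cases we can afford to expand the sum.

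\subparagraph*{Comparison with Previous Approaches.}
The algorithm of~\cite{BN21} uses Kneser's theorem to bound each level of the tree separately. This is tight for algorithms that list the intermediate sums, by the example in the introduction. For Modular Subset Sum, Le and Le~\cite{LL26} store a set as a union of arithmetic progressions and charge their number to the growth of the set. Our accounting has the same spirit. However, the step from $X$ to $X+\{0,x\}$ only lengthens each progression of difference $x$ by one element, and larger summands have no such update rule.

\section{Warmup: Growth in a Tree of Sumsets}\label{sec:growth}

We begin with the charging argument, which involves no algorithm. A \emph{sum tree} is a rooted binary tree with a non-empty set $X_u$ at each node $u$. Every inner node $u$ has a left child $\ell$ and a right child $r$, and $X_u=X_\ell+X_r$. Put $\sigma(U):=|U|-1$ and $\sigma_u:=\sigma(X_u)$. The \emph{growth} of an inner node is $g_u:=\sigma_u-\sigma_\ell-\sigma_r$, and that of a leaf is $g_u:=\sigma_u$. Two nodes are \emph{incomparable} if neither lies in the subtree of the other.

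In this section the set at the root is aperiodic. Then~\eqref{eq:kneser} gives
\begin{equation}\label{eq:super}
\sigma(U+V)\ge\sigma(U)+\sigma(V)\qquad\text{whenever $U+V$ is a summand of the set at the root.}
\end{equation}
In particular, all growths are non-negative.

\begin{lemma}[Two Paths]\label{lem:paths}
Let $a,b$ be incomparable nodes in the subtree of $u$. Let $\mathcal P$ be the set of nodes in this subtree that are proper ancestors of $a$ or of $b$, and let $\Gamma=\sum_{y\in\mathcal P}g_y$. Let $\mathcal U$ consist of the children of nodes in $\mathcal P$ that are not in $\mathcal P\cup\{a,b\}$. Then for any $\mathcal V\subseteq\mathcal U$ and $V=\sum_{y\in\mathcal V}X_y$,
\[
|V+X_a+X_b|-|V|\le\sigma_a+\sigma_b+\Gamma.
\]
In particular, $|X_a+X_b|\le\sigma_a+\sigma_b+\Gamma+1$.
\end{lemma}

\begin{proof}
Summing the definition of $g_y$ over $y\in\mathcal P$ gives
$\sigma_u=\sigma_a+\sigma_b+\Gamma+\sum_{y\in\mathcal U}\sigma_y$.
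Since $X_u=X_a+X_b+\sum_{y\in\mathcal U}X_y$, repeated use of~\eqref{eq:super} gives
\[
\sigma(V+X_a+X_b)\le\sigma_u-\sum_{y\in\mathcal U\setminus\mathcal V}\sigma_y
\qquad\text{and}\qquad
\sigma(V)\ge\sum_{y\in\mathcal V}\sigma_y.
\]
Subtract the second inequality from the first. The last assertion is the case $\mathcal V=\emptyset$.
\end{proof}

The \emph{right spine} of a node is the path that starts at this node and follows right children down to a leaf. The \emph{left spine} is defined symmetrically. The \emph{seam} of an inner node $u$ consists of $u$, the right spine of its left child, and the left spine of its right child. Let $\Phi_u$ be the total growth of the nodes on the seam of $u$. For a leaf, let $\Phi_u:=0$.

\begin{lemma}[Seams]\label{lem:seams}
If $v$ is the root, then $\sum_u\Phi_u\le3\sigma_v$.
\end{lemma}

\begin{proof}
A node $y$ lies on the right spine of at most one left child, namely the first left child met when walking up from $y$, starting with $y$ itself. Likewise it lies on the left spine of at most one right child. So $y$ lies on at most three seams. Finally, $\sum_yg_y$ telescopes to $\sigma_v$.
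\end{proof}

\section{Algorithm for \boldmath$n$-Fold Sumset Computation}\label{sec:alg}

We now derive Theorem~\ref{thm:reduction} from Theorems~\ref{thm:sym} and~\ref{thm:add}. We use \textsc{TryAdd} with $\rho:=16K_0^3$.

\subsection{Merging Two Trees}

The algorithm builds sum trees. Each node $v$ stores a description of $X_v$, whose volume we denote by $\vol(v)$. It also stores two powers of two, its \emph{weight} $w_v$ and its \emph{scale} $\lambda_v\le w_v$. The weight estimates the size of $X_v$, and the scale measures the cost of creating $v$. Finally, $v$ stores the sum $\Lambda_v$ of all scales in its subtree.

A leaf $v$ holds a list with at least two elements. Its weight is determined by $w_v<|X_v|\le2w_v$, and $\lambda_v=w_v$. An inner node is created by Algorithm~\ref{alg:merge} from two roots of equal weight, and it has twice that weight.

\begin{algorithm}[ht]
\caption{}\label{alg:merge}
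\begin{algorithmic}[1]
\Procedure{Merge}{$\ell,r$}\Comment{$w_\ell=w_r$}
\State Create a node $v$ with left child $\ell$, right child $r$ and weight $w:=2w_\ell$
\For{each power of two $\lambda$ with $\max\{w^{3/4},\lambda_\ell/2,\lambda_r/2\}\le\lambda\le w/4$, in increasing order}
  \If{the right spine of $\ell$ contains a node $a$ of weight $\lambda$}
    \State Expand $X_a$ into a list $C$
    \State Run \textsc{TryAdd} on the descriptions of $X_\ell$ and $X_r$, with $\lambda$ and $C$
    \If{it returns a sketch}
      \State Store the sketch at $v$, set $\lambda_v\gets\lambda$, and \Return $v$
    \EndIf
  \EndIf
\EndFor
\State Expand $X_\ell$ and $X_r$, and compute $X_\ell+X_r$ by one call\label{line:fallback}
\State Store this list at $v$, set $\lambda_v\gets w$, and \Return $v$
\EndProcedure
\end{algorithmic}
\end{algorithm}

We call $v$ \emph{admissible} if
\[
w_v<\vol(v)\le2K_0w_v\qquad\text{and}\qquad\Lambda_v\le300w_v.
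\]
This can be tested in $O(1)$ steps. Leaves are admissible. By~\eqref{eq:vol}, an admissible node satisfies
\begin{equation}\label{eq:adm}
w_v/K_0<|X_v|\le2K_0w_v.
\end{equation}
We only merge trees in which every node is admissible, and the next two lemmas assume this.

\begin{lemma}[Cost of Algorithm~\ref{alg:merge}]\label{lem:mergecost}
\textsc{Merge} computes a description of $X_v=X_\ell+X_r$. Its cost is $O(\lambda_v)$ if it stores a sketch, and $O(\lambda_v+|X_v|)$ if it stores a list.
\end{lemma}

\begin{proof}
We first check that the inputs of \textsc{TryAdd} are valid. Since $\lambda\le w/4$, the node $a$ lies strictly below $\ell$. So $a$, its sibling $a'$ and its parent $p$ are admissible. By~\eqref{eq:adm} and~\eqref{eq:pr},
\[
|C|\ge\lambda/K_0\qquad\text{and}\qquad|C+C|\le|X_p|^2/|X_{a'}|\le16K_0^3\lambda.
\]
Finding $a$ takes $O(\log w)=O(\lambda)$ steps, and expanding $X_a$ takes $O(\lambda)$ steps. Thus an iteration costs $O(\lambda)$, and the whole loop costs $O(\lambda_v)$. Line~\ref{line:fallback} costs $O(w+|X_v|)$, and there $\lambda_v=w$.
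\end{proof}

The next lemma is the core of the analysis. It shows that an inadmissible node always means progress.

\begin{lemma}[Progress]\label{lem:progress}
Let $v$ be returned by \textsc{Merge}. If $X_v$ is aperiodic and $|X_v|\le2w_v$, then $v$ is admissible.
\end{lemma}

\begin{proof}
Every leaf $u$ has $\sigma_u\ge w_u$, and weights are additive. By~\eqref{eq:super}, every node $u$ in the tree of $v$ therefore has $\sigma_u\ge w_u$. In particular $w_v<|X_v|\le2w_v$, and~\eqref{eq:vol} gives the required bounds on $\vol(v)$. It remains to bound $\Lambda_v$.

Call a node $u$ \emph{heavy} if $\sigma_u\ge4w_u$. The root $v$ is not heavy. Delete all proper descendants of heavy nodes, and call the result the \emph{pruned tree}. It is a sum tree with an aperiodic root, and none of its inner nodes is heavy. In the rest of this proof, growths and seams refer to the pruned tree.

\begin{claim}\label{cl:scale}
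Let $u$ be an inner node of the pruned tree with children $\ell,r$, and let $\Psi_u:=\Phi_u+\Phi_\ell+\Phi_r$. Then
\[
\lambda_u\le\tfrac12(\lambda_\ell+\lambda_r)+4w_u^{3/4}+4\Psi_u.
\]
\end{claim}

\begin{proof}
Write $w=w_u$. If $w^{3/4}>w/4$ or $\Psi_u\ge w/4$, the claim follows from $\lambda_u\le w$. Otherwise, let $\mu$ be the smallest power of two with
\[
\mu\ge\max\{w^{3/4},\lambda_\ell/2,\lambda_r/2\}\qquad\text{and}\qquad\mu>\Psi_u.
\]
Since $\lambda_\ell,\lambda_r\le w/2$, we have $\mu\le w/4$. Since scales are powers of two, minimality gives $\mu\le\max\{\lambda_\ell/2,\lambda_r/2,2w^{3/4},2\Psi_u\}$. So it suffices to show that the merge creating $u$ succeeds in iteration $\lambda=\mu$, if it gets that far.

The right spine of $\ell$ in the pruned tree ends in a leaf $y$ with $w_y\le\sigma_y=g_y\le\Phi_u<\mu$. Weights halve along the spine. Hence the spine contains an inner node $a$ of weight $\mu$, and $a$ lies in the subtree of the right child of $\ell$. In the same way, the left spine of $r$ contains an inner node $b$ of weight $\mu$. In particular, $\ell$ and $r$ are inner nodes of the pruned tree. Iteration $\mu$ uses $C=X_a$, and we verify the two conditions of Theorem~\ref{thm:add} for $X=X_\ell$ and $Y=X_r$.

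\emph{Condition (a).} Let $C'=X_b$. As $a$ and $b$ are not heavy, $\mu\le\sigma_a,\sigma_b<4\mu$. Apply Lemma~\ref{lem:paths} to $u,a,b$, where $\Gamma\le\Phi_u<\mu$. Let $X_0$ be the sum of the sets at the nodes of $\mathcal U$ below $\ell$, and $Y_0$ the sum of those below $r$. Then $X=X_0+C$ and $Y=Y_0+C'$. The choices $V=\{0\}$, $V=X_0$ and $V=Y_0$ give the three inequalities in~(a).

\emph{Condition (b).} Let $c\in\{\ell,r\}$, and let $C_0$ be the tile of the description at $c$. Then $C_0$ is the set at a node of weight $\lambda_c\ge(w/2)^{3/4}$. So $|C|,|C_0|\ge(w/2)^{3/4}$. Since $\mu^{1/3}\ge w^{1/4}$, we obtain
\[
|X+Y|\le4w\le8\mu^{1/3}\min\{|C|,|C_0|\}.
\]
It remains to bound $|C+C_0|$.

Suppose that $c$ holds a list. Then $\lambda_c=w/2$, so $\mu=w/4$, and $C_0$ is $X$ or $Y$. We have $|C+Y|\le|X+Y|\le16\mu$. By~\eqref{eq:pr} we also have $|C+X|\le|X+X|\le|X+Y|^2/|Y|\le128\mu$.

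Suppose that $c$ holds a sketch. Then $C_0=X_{a_0}$ for a node $a_0$ of weight $\lambda_c\le2\mu$, which lies on the right spine of the left child of $c$ in the unpruned tree. Let $a_1$ be the last node of the pruned tree on the path from $c$ to $a_0$. It lies on the seam of $c$, in the subtree of the left child of $c$. Thus $a$ and $a_1$ are incomparable. If $a_1$ is a leaf of the pruned tree, then $\sigma_{a_1}\le\Phi_c<\mu$. Otherwise $a_1=a_0$ is not heavy, so $\sigma_{a_1}<8\mu$. Apply Lemma~\ref{lem:paths} to $u,a,a_1$, where $\Gamma\le\Phi_u+\Phi_c<\mu$. Since $C_0$ is a summand of $X_{a_1}$, we get $|C+C_0|\le|X_a+X_{a_1}|\le13\mu$.

As $\rho\ge128$, condition~(b) holds.
\end{proof}

Let $\Sigma$ be the sum of the scales of the inner nodes of the pruned tree. We sum Claim~\ref{cl:scale} over these nodes. The scales of the leaves of the pruned tree sum to at most $w_v$. There are at most $w_v/2^j$ nodes of weight $2^j$, so $\sum_uw_u^{3/4}\le w_v\sum_{j\ge1}2^{-j/4}\le6w_v$. Lemma~\ref{lem:seams} gives $\sum_u\Psi_u\le6\sigma_v\le12w_v$. Hence
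\[
\Sigma\le\tfrac12(\Sigma+w_v)+24w_v+48w_v,\qquad\text{that is,}\qquad\Sigma\le145w_v.
\]
To obtain $\Lambda_v$, we add $\Lambda_y$ for each leaf $y$ of the pruned tree. The original leaves contribute at most $w_v$. By~\eqref{eq:super}, the heavy leaves have total weight at most $\sigma_v/4\le w_v/2$. They are admissible, so they contribute at most $150w_v$. Altogether $\Lambda_v\le296w_v$.
\end{proof}

\subsection{The Main Loop}

We translate each $A_i$ so that it contains $0$, and undo this at the end. Then all partial sums contain $0$, and sets of size one can be dropped.

Algorithm~\ref{alg:main} keeps a stack of \emph{pending} lists and a \emph{pool} of trees. The weight of a tree is the weight of its root, and the weights in the pool are distinct. Trees of equal weight are merged like carries in a binary counter. To \emph{retire} a tree means to expand the set at its root and discard the tree.

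\begin{algorithm}[ht]
\caption{}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{SumAll}{$A_1,\ldots,A_n$}
\State Make $A_1,\ldots,A_n$ pending, and start with an empty pool
\While{some list is pending or the pool has at least two trees}
  \If{some list is pending}
    \State Pop a pending list $Z$ and remove its duplicates in the current group\label{line:read}
  \Else
    \State Retire the two lightest trees, and compute the sum $Z$ of their sets by one call\label{line:light}
  \EndIf
  \State \Call{Insert}{$Z$}
\EndWhile
\State Retire the remaining tree to obtain a set $S'$; if there is none, let $S'=\{0\}$
\State \Return the preimage of $S'$ in $G$
\EndProcedure
\Statex
\Procedure{Insert}{$Z$}
\State $H\gets\Sym(Z)$\Comment{Theorem~\ref{thm:sym}}
\If{$|H|>1$}
  \State Retire all trees, and make their sets and $Z$ pending\label{line:flush}
  \State Pass to the quotient by $H$, and \Return\label{line:quot}
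\EndIf
\If{$|Z|=1$} \Return\EndIf
\State Create a leaf $v$ holding $Z$
\While{the pool contains a tree whose root $u$ has weight $w_v$}
  \State Take this tree out of the pool, and let $v\gets\textsc{Merge}(u,v)$
  \If{$v$ is not admissible}
    \State Retire the tree of $v$, run \Call{Insert}{$X_v$}, and \Return\label{line:reinsert}
  \EndIf
\EndWhile
\State Put the tree of $v$ into the pool
\EndProcedure
\end{algorithmic}
\end{algorithm}

All nodes of all trees in the pool are admissible, as \textsc{Merge} requires. The executions of line~\ref{line:quot} divide a run into \emph{phases}. Let $S_j$ be the image of $A_1+\ldots+A_n$ in the current group of phase $j=0,1,\ldots$, and let $t_j=|S_j|$.

\begin{lemma}[Correctness of Algorithm~\ref{alg:main}]\label{lem:correct}
In phase $j$, the set at every node and every argument of \textsc{Insert} is a summand of $S_j$. We have $t_{j+1}\le t_j/2$. If the main loop terminates, then $A_1+\ldots+A_n$ is returned after $O(t)$ further steps.
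\end{lemma}

\begin{proof}
The pending sets, the sets at the roots in the pool, and the set being processed always sum to $S_j$. Indeed, the algorithm only replaces two sets by their sum, drops $\{0\}$, or maps all sets to a quotient. This gives the first assertion. In line~\ref{line:quot} we have $H=\Sym(Z)\subseteq\Sym(S_j)$. So $S_j$ is the full preimage of $S_{j+1}$, and $t_{j+1}=t_j/|H|$. At the end, $S'$ is the set $S_j$ of the last phase. We recover each $S_j$ from $S_{j+1}$ by adding the stored list $H$ to every representative. This takes $O(\sum_jt_j)=O(t)$ steps.
\end{proof}

\begin{lemma}[Cost of Algorithm~\ref{alg:main}]\label{lem:cost}
The algorithm terminates. It performs $O(s+t)$ steps and calls of total size $O(t)$.
\end{lemma}

\begin{proof}
Fix a phase $j$. By Lemma~\ref{lem:correct} and~\eqref{eq:adm}, every admissible node has weight $O(t_j)$. The weights in the pool are distinct powers of two, so their sum is $O(t_j)$ at all times.

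\begin{claim}\label{cl:leaves}
The leaves created in phase $j$ have total weight $O(t_j)$.
\end{claim}

\begin{proof}
Let $W$ be the total weight of all existing trees, measured just after each creation of a leaf, with $W=0$ at the start of the phase. Then $W=O(t_j)$. Merging preserves total weight. We compare $W$ with its previous value when a leaf of weight $w'$ is created from a set $Z$. Note that $Z$ is aperiodic.

If $Z$ comes from line~\ref{line:read}, then $W$ increases by $w'$.

If $Z=X_v$ comes from line~\ref{line:reinsert}, then $|Z|>2w_v$ by Lemma~\ref{lem:progress}. So $w'\ge2w_v$, and $W$ increases by $w'-w_v\ge w'/2$.

If $Z$ comes from line~\ref{line:light}, let $w_1<w_2$ be the weights of the two retired trees. Then $W$ changes by $w'-w_1-w_2\ge w'-2w_2$. The set at the root of the second tree is a summand of $Z$, so it is aperiodic. By~\eqref{eq:super} it has more than $w_2$ elements, and hence $w'\ge w_2$. No list becomes pending before the phase ends, so from now on all trees of this phase have weight at least $w_2$. Thus the value of $w_2$ at least doubles between executions of line~\ref{line:light}, and these values sum to $O(t_j)$.

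Summing over the leaves created up to any point gives $\frac12\sum w'\le W+2\sum w_2=O(t_j)$.
\end{proof}

An argument of \textsc{Insert} is a pending set of size one, or becomes a leaf, or ends the phase. By Claim~\ref{cl:leaves}, the arguments of the last two kinds have total size $O(t_j)$. This pays for their symmetry groups and for the calls in line~\ref{line:light}.

Every node belongs to exactly one retired tree. Consider such a tree, with root $v$. All its other nodes are admissible, so $\Lambda_v\le301w_v$. An admissible node $u$ that holds a list has $|X_u|=O(w_u)=O(\lambda_u)$. By Lemma~\ref{lem:mergecost}, building and retiring the tree therefore costs $O(w_v+|X_v|)$. This also covers the upkeep of the pool: if the pool is a list sorted by weight, then a search for weight $w_u$ takes $O(\log w_u)=O(\lambda_u)$ steps.

The weights of the retired trees sum to the total weight of the leaves, which is $O(t_j)$. If a root $v$ is admissible, then $|X_v|=O(w_v)$. Otherwise $X_v$ is an argument of \textsc{Insert}, and its size was counted above. So all trees of the phase together cost $O(t_j)$, and the lists made pending in line~\ref{line:flush} have total length $O(t_j)$.

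Over all phases these costs sum to $O(t)$. What remains is line~\ref{line:read} and the treatment of sets of size one. They use no calls, and their number of steps is linear in the length of the pending list. Each pending list is read once, and the lengths sum to $s+O(t)$.
\end{proof}

Lemmas~\ref{lem:correct} and~\ref{lem:cost} prove Theorem~\ref{thm:reduction}. We turn to its consequences on the word RAM.

\begin{proof}[Proof of Corollary~\ref{cor:equiv} and Theorem~\ref{thm:main}]
For $G=\Z_m$, the current group is always $\Z_{m'}$ for a divisor $m'$ of $m$, and line~\ref{line:quot} divides $m'$ by $|H|$. The dictionary key of $x$ is $x\bmod m'$. Multiplication by $m/m'$ embeds $\Z_{m'}$ in $\Z_m$, so each call is a $2$-fold instance of the same size in $\Z_m$. In every run, the sizes $x_i$ of the calls sum to at most $ct$ for a constant $c$. Hence $\sum_i\tau(x_i)\le\tau(ct)=O(\tau(t))$, which bounds the expected time of all calls.

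With universal hashing, a step takes amortized expected time $O(1)$. With lazily initialized arrays of length $m$, it takes deterministic time $O(1)$. This proves the corollary, and Theorem~\ref{thm:two} then gives Theorem~\ref{thm:main}. For part~(2) we can avoid the arrays by using balanced search trees, at time $O(\log m)$ per step.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
There are $O(\log t)$ phases. The scan in the proof of Lemma~\ref{lem:coset} below, applied to $H$, finds at most $\log_2|H|$ generators of $H$ in $O(|H|)$ steps. From all generators found so far we compute a Smith normal form~\cite{KB79}, in time $\polylog|G|$. It identifies the current group with a product of $d$ cyclic groups, and we can convert between representatives and coordinates with $O(d^2)$ arithmetic operations. The coordinates serve as dictionary keys. For a call, we encode them as integers in mixed radix, with each base twice the order of the corresponding factor. Then no carries occur, and the integer sumset is at most $2^d$ times as large as the requested one. We compute it by Theorem~\ref{thm:two}.
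\end{proof}

\section{Boundary-sensitive Sumset Computation}\label{sec:add}

This section proves Theorem~\ref{thm:add}. Throughout, $D=C-C$. We call $x\in X$ a \emph{boundary point} of $X$ if $x+6D\not\subseteq X$.

\subsection{The Boundary is Small}

\begin{lemma}\label{lem:boundary}
Assume condition~(a) of Theorem~\ref{thm:add}. Then $|C+C|\le K|C|$. Moreover, every $C$-separated set of boundary points of $X$ has at most $K$ elements, and the same holds for $Y$.
\end{lemma}

\begin{proof}
Since $|C'+C|\le9|C'|$ and $|C'|\le9\lambda$, inequality~\eqref{eq:pr} gives
\begin{equation}\label{eq:nine}
|iC-jC|\le9^{i+j+1}\lambda\le9^{i+j+1}|C|.
\end{equation}
This proves the first assertion. For the second, we show that each $Z\in\{X,Y\}$ has two properties:
\begin{enumerate}
\item[(P1)] $|(Z+e)\setminus Z|\le63\lambda$ for all $e\in7D$.
\item[(P2)] There is a set $B$ with $0\in B$, $B-B\subseteq D$ and $|B|\ge\lambda/9$ such that $|Z+B|-|Z^\circ|\le9\lambda$, where $Z^\circ:=\{u\mid u-B\subseteq Z\}$.
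\end{enumerate}

For (P1), let $c_1,c_2\in C$. Both $X$ and $X+c_1-c_2$ contain $X_0+c_1$, and $|X|-|X_0|\le9\lambda$. Both $Y+c_1$ and $Y+c_2$ lie in $Y+C$, and $|Y+C|-|Y|\le9\lambda$. So $|(Z+e)\setminus Z|\le9\lambda$ for all $e\in D$. This quantity is subadditive in $e$, which gives (P1).

For (P2), choose $z\in C+C'$ with the largest number of representations. Then $B_0:=C\cap(z-C')$ has at least $|C||C'|/|C+C'|\ge\lambda/9$ elements. Fix $b_0\in B_0$. For $Z=X$ take $B=b_0-B_0$. It lies in a translate of $C'$, so $|X+B|\le|X+C'|$. Also $X_0+b_0\subseteq X^\circ$, because $X_0+B_0\subseteq X$. For $Z=Y$ take $B=B_0-b_0$. It lies in a translate of $C$, so $|Y+B|\le|Y+C|$. Also $Y_0+z-b_0\subseteq Y^\circ$, because $Y_0+z-B_0\subseteq Y$. In both cases condition~(a) gives (P2).

Now let $T$ be a $C$-separated set of boundary points of $Z$. For each $x\in T$ fix a point $x'\in(x+6D)\setminus Z$. As $0\in B$, we have $B\subseteq D$ and $Z^\circ\subseteq Z\subseteq Z+B$. So $J:=(Z+B)\setminus Z^\circ$ has at most $9\lambda$ elements. The map $(x,\beta)\mapsto x+\beta$ is injective on $T\times B$, since $B-B\subseteq D$. We count the triples $(x,\beta,\beta')\in T\times B\times B$ in three cases.

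\emph{Case 1: $x+\beta\in J$.} By injectivity there are at most $|J||B|$ such triples.

\emph{Case 2: $x'+\beta'\in J$.} Fix the point $u=x'+\beta'$. Then $x\in u+7D$. As $T$ is $C$-separated, this leaves at most $|7D+C|/|C|\le9^{16}$ choices for $x$, and $x$ determines $\beta'$. So there are at most $9^{16}|J||B|$ such triples.

\emph{Case 3: neither point lies in $J$.} The point $u=x+\beta$ lies in $Z+B$, hence in $Z^\circ\subseteq Z$. The point $x'+\beta'$ is not in $Z^\circ$, because $x'\notin Z$. Hence it is not in $Z+B$, and so not in $Z$. It equals $u+e$ for $e=(x'-x)+(\beta'-\beta)\in7D$. The pair $(u,e)$ determines the triple. By (P1) and~\eqref{eq:nine}, there are at most $63\lambda\cdot|7D|\le63\cdot9^{15}\lambda^2$ such triples.

Adding the three bounds and dividing by $|B|^2$ gives
\[
|T|\le81+81\cdot9^{16}+81\cdot63\cdot9^{15}=81+8\cdot9^{18}\le K.\qedhere
\]
\end{proof}

\subsection{Changing the Tile}

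From here on, hidden constants may depend on $\rho$. Put $M:=\lambda^{1/3}$.

\begin{lemma}\label{lem:retile}
Given a description of $X$ and the lists $D,\ldots,6D$, we can compute without calls
\begin{itemize}
\item a $C$-separated set $R\subseteq X$ with $X\subseteq R+2D$,
\item the set $T$ of those points of $R$ that are boundary points of $X$, and
\item the set $X^*=X\cap(T+2D)$.
\end{itemize}
If conditions (a) and (b) of Theorem~\ref{thm:add} hold, then $|R|=O(M)$ and the computation takes $O(\lambda)$ steps. The same holds for $Y$.
\end{lemma}

\begin{proof}
We assume (a) and (b) when bounding sizes and steps. Correctness does not depend on them. Besides $R$, we will compute a subset $R'\subseteq R$ of size $O(1)$ that contains $T$, and a list $L$ with
\begin{equation}\label{eq:local}
X\cap(R'+6D)\subseteq L\subseteq X.
\end{equation}
Then $T=\{x\in R'\mid x+6D\not\subseteq L\}$ and $X^*=L\cap(T+2D)$. By~\eqref{eq:nine}, these two sets take $O(\lambda)$ further steps.

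If $X$ is a list, we compute a $C$-net $R$ of $X$ by marking and set $R'=R$ and $L=X$. Condition~(b) says that $|X+C|\le\rho\lambda$. So $|R|\le\rho$, and we use $O(\lambda)$ steps.

Now let $X$ be given by a sketch with tile $C_0$, centers $N$ and fringe $F$. Put $E=C_0-C_0$. For constant $j$, two applications of~\eqref{eq:triangle}, followed by~\eqref{eq:pr}, give
\[
|jD+jE|\le\frac{|jD-C|}{|C|}\cdot\frac{|jE-C_0|}{|C_0|}\cdot|C+C_0|=O(\lambda).
\]
Call a set \emph{small} if it is covered by $O(1)$ translates of $jD+jE$ for a constant $j$. The sets $C,C_0,D,E,F$ are small, and so is the sum of two small sets. Small sets have $O(\lambda)$ elements. Hence a $C$-separated subset of a small set has $O(1)$ elements, and a $C_0$-separated subset has $O(\lambda/|C_0|)$ elements. Since $\lambda\le|X|\le|X+Y|$, condition~(b) gives $\lambda/|C_0|=O(M)$ and $|N|\le|X|/|C_0|=O(M)$. Also $|6E|=O(|C_0|)$ by~\eqref{eq:pr}. We build dictionaries for $D$, $5E$ and $6E$ in $O(\lambda)$ steps.

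\emph{Computing $R$.} By marking, compute a $C$-net $P$ of $5E$ and a $C$-net $P'$ of $F$. Both have $O(1)$ elements, and this takes $O(\lambda)$ steps. The set $U=(N+P)\cup P'$ has $O(M)$ elements and satisfies $U\subseteq X\subseteq U+D$. Let $R$ be a $C$-net of $U$, computed by comparing in $O(M^2)$ steps. Then $X\subseteq R+2D$.

\emph{Computing $R'$.} By marking, compute a $C_0$-net $Q$ of $6D$. It has $O(\lambda/|C_0|)=O(M)$ elements, and this takes $O(|6D|+|Q||E|)=O(\lambda)$ steps. Let
\[
R':=\{x\in R\mid x+Q\not\subseteq N+5E\}.
\]
We find $R'$ by testing whether $x+q-z\in5E$ for all $(x,q,z)\in R\times Q\times N$. This takes $O(M^3)=O(\lambda)$ steps. For $x\in R\setminus R'$ we have
\[
x+6D\subseteq x+Q+E\subseteq N+6E\subseteq X,
\]
so $T\subseteq R'$. For $x\in R'\setminus T$, some point of $x+Q$ lies in $X\setminus(N+5E)\subseteq F$. So $R'\setminus T$ is a $C$-separated subset of the small set $F+6D$. Together with Lemma~\ref{lem:boundary}, this gives $|R'|=O(1)$.

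\emph{Computing $L$.} In $O(M^2)$ steps, compute
\[
N':=\{z\in N\mid x+q-z\in6E\text{ for some }x\in R',\ q\in Q\}.
\]
This is a $C_0$-separated subset of the small set $R'+6D+6E$. Hence $|N'||5E|=O(\lambda)$, and we can list $L:=F\cup(N'+5E)\subseteq X$ in $O(\lambda)$ steps. To check~\eqref{eq:local}, let $u\in X\cap(R'+6D)$ with $u\notin F$. Then $u\in z+5E$ for some $z\in N$, and $u\in x+q+E$ for some $x\in R'$ and $q\in Q$. So $x+q-z\in6E$, which shows $z\in N'$ and $u\in L$.
\end{proof}

\subsection{Adding Two Descriptions}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
The procedure \textsc{TryAdd} works as follows.
\begin{enumerate}
\item Compute $C+C$ and $D,2D,\ldots,6D$ by seven calls. Fail if $|C+C|>K|C|$.
\item Use Lemma~\ref{lem:retile} to obtain $R_X,T_X,X^*$ and $R_Y,T_Y,Y^*$. Fail if $|T_X|>K$ or $|T_Y|>K$.
\item Compute $F:=X^*+Y^*$ by one call. If $X^*$ or $Y^*$ is empty, let $F:=\emptyset$.
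\item By comparing, compute a $C$-net $N$ of $\{x+y\mid(x,y)\in(R_X\times R_Y)\setminus(T_X\times T_Y)\}$.
\item Return the sketch with tile $C$, centers $N$ and fringe $F$.
\end{enumerate}
In addition, the procedure fails as soon as it has used more than $c_\rho\lambda$ steps, for a constant $c_\rho$ chosen below.

\emph{Cost.} The number of steps is $O(\lambda)$ by the cutoff. The assumptions on $C$ give $|C|\le\rho\lambda$ and $|C+C|\le\rho^2|C|$, so $|6D|=O(\lambda)$ by~\eqref{eq:pr}. Moreover, $F\subseteq T_X+T_Y+4D$. Thus each call has size $O(\lambda)$, whether or not (a) and (b) hold.

\emph{Correctness.} Properties (ii) and (iii) of Definition~\ref{def:sketch} follow from the construction and the tests. Clearly $F\subseteq X+Y$. Every center has the form $x+y$ with $x\in X$ and $y\in Y$, where $x+6D\subseteq X$ or $y+6D\subseteq Y$. So $N+6D\subseteq X+Y$. Conversely, let $x_1\in X$ and $y_1\in Y$. Choose $x\in R_X$ and $y\in R_Y$ with $x_1\in x+2D$ and $y_1\in y+2D$. If $(x,y)\in T_X\times T_Y$, then $x_1+y_1\in X^*+Y^*=F$. Otherwise $x_1+y_1\in x+y+4D\subseteq N+5D$. This proves property~(i).

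\emph{Success.} Assume (a) and (b). By Lemma~\ref{lem:boundary}, the tests in items 1 and 2 pass. By Lemma~\ref{lem:retile}, item 2 takes $O(\lambda)$ steps and $|R_X|,|R_Y|=O(M)$. Since $N$ is $C$-separated and $N+D\subseteq X+Y$, we have $|N|\le|X+Y|/|C|=O(M)$. So item 4 takes $O(M^3)=O(\lambda)$ steps. Without the cutoff, the procedure would therefore finish within $O(\lambda)$ steps, with a constant depending only on $\rho$. We take this constant as $c_\rho$.
\end{proof}

\section{Computing the Symmetry Group}\label{sec:sym}

It remains to prove Theorem~\ref{thm:sym}. We first find some subgroup that contains the symmetry group, and then shrink it.

\begin{lemma}\label{lem:coset}
Given a non-empty set $P$, we can list in $O(|P|)$ steps a subgroup $L\supseteq\Sym(P)$ such that $P$ contains a coset of $L$.
\end{lemma}

\begin{proof}
Translate $P$ so that $0\in P$. We maintain a subgroup $L\subseteq P$, initially $\{0\}$, and scan $P$. When we meet an element $h\notin L$, we list the cosets $L+h,L+2h,\ldots$ until we reach a multiple $jh\in L$ or an element outside $P$. In the first case we add the listed cosets to $L$, which gives the subgroup generated by $L$ and $h$, and we continue the scan. In the second case we stop. All listed elements, except possibly the last, are distinct members of $P$. So this takes $O(|P|)$ steps.

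If the scan finishes, then $P=L$ is a subgroup and equals $\Sym(P)$, and we return it. Otherwise we have found $p\in P$ with $p+h\notin P$, whereas $0+h\in P$. Thus $\{p\in P\mid p+h\in P\}$ and its complement in $P$ are both non-empty. Both are invariant under $\Sym(P)$. We recurse on the smaller one, whose answer is also valid for $P$. The size at least halves each time, so the total is $O(|P|)$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Apply Lemma~\ref{lem:coset} to $Z$ to obtain $L\supseteq\Sym(Z)$ with $|L|\le|Z|$. We scan $Z$ and mark its elements. We maintain that $L\supseteq\Sym(Z)$ and that the marked elements form a union of cosets of $L$.

For an unmarked $z\in Z$, compute $P=Z\cap(z+L)$ in $O(|L|)$ steps. If $P=z+L$, mark these $|L|$ elements, none of which was marked before. Otherwise apply Lemma~\ref{lem:coset} to $P$ to obtain a subgroup $L'$. Both $Z$ and $z+L$ are invariant under $\Sym(Z)$, so $L'\supseteq\Sym(P)\supseteq\Sym(Z)$. A coset of $L'$ lies in $P\subsetneq z+L$, so $L'$ is a proper subgroup of $L$. Replace $L$ by $L'$ and test $z$ again.

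Tests of the first kind are paid for by the elements they mark. Each test of the second kind takes $O(|L|)$ steps and at least halves $|L|$. So the total is $O(|Z|)$ steps. At the end $Z$ is a union of cosets of $L$. Hence $L\subseteq\Sym(Z)$, and therefore $L=\Sym(Z)$.
\end{proof}

\end{document}
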